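\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\RCOH}{\mathsf{RCOH}}
\newcommand{\ADS}{\mathsf{ADS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\Tred}{\leq_{\mathrm{T}}}
\newcommand{\nTred}{\nleq_{\mathrm{T}}}
\newcommand{\ocred}{\leq_{\mathrm{oc}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pip}{\Pi^{0,\emptyset'}_1}
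\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Coding Ramsey's theorem for pairs into the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cholak, Dzhafarov, Hirschfeldt, and Patey showed that a weakening of the cohesiveness principle is omnisciently computably reducible to the pigeonhole principle. We determine how far this extends to Ramsey's theorem for pairs itself. For every computable $k$-coloring $f$ of pairs there is a $k$-coloring of $\omega$ each of whose infinite homogeneous sets either computes an infinite homogeneous set for $f$ or has a jump that computes $\emptyset''$. The number $k$ and the set $\emptyset''$ are both optimal. The second alternative cannot be removed with any finite number of colors, even for the ascending/descending sequence principle or the thin set theorem for pairs.
\end{abstract}

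\maketitle

\section{Introduction}

Much of what is known about the computational strength of Ramsey's theorem for pairs has been learned by studying colorings of singletons. Cholak, Jockusch, and Slaman~\cite{CJS} split the theorem into a cohesive part, $\COH$, and a stable part, $\SRT^2_2$, and the latter amounts to the pigeonhole principle for $\Delta^0_2$ partitions. Monin and Patey~\cite{MP-SRT} proved that $\SRT^2_2$ does not imply $\COH$ in $\omega$-models, and their proof uses that the partitions are $\Delta^0_2$. In this paper, we ask how much of Ramsey's theorem for pairs can be coded into a single partition of unrestricted complexity. See Hirschfeldt~\cite{Hirschfeldt} for general background.

We regard each of the following principles as a problem, with instances and solutions.
\begin{itemize}
\item $\RT^n_k$: every $f : [\omega]^n \to k$ has an infinite \emph{homogeneous} set, i.e., an infinite $H$ with $f$ constant on $[H]^n$.
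\item $\COH$: every sequence of sets $R_0,R_1,\ldots$ has an infinite \emph{cohesive} set, i.e., an infinite $D$ such that for each $n$, either $D \subseteq^* R_n$ or $D \subseteq^* \overline{R_n}$.
\item $\RCOH$: the same, with ``for each $n$'' weakened to ``for infinitely many $n$''.
\item $\ADS$: every linear order on $\omega$ has an infinite ascending or descending sequence.
\item $\TS^2$: every $f : [\omega]^2 \to \omega$ has an infinite \emph{thin} set, i.e., an infinite $D$ with $f([D]^2) \neq \omega$.
\end{itemize}

\begin{definition}[Monin and Patey~\cite{MP-omni}]
A problem $\mathsf{P}$ is \emph{omnisciently computably reducible} to a problem $\mathsf{Q}$, written $\mathsf{P} \ocred \mathsf{Q}$, if to each $\mathsf{P}$-instance $X$ one can associate a $\mathsf{Q}$-instance, of any complexity, all of whose solutions compute a solution to $X$ when joined with $X$.
\end{definition}

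Cholak, Dzhafarov, Hirschfeldt, and Patey~\cite[Theorem 2.5]{CDHP} proved that $\RCOH \ocred \RT^1_2$. They left open a question of Patey~\cite{Patey-open}, whether $\COH \ocred \RT^1_2$. Dzhafarov and Patey~\cite{DP} showed that there is no such reduction using hyperarithmetical partitions and only finitely many functionals. The main known limit on coding into jumps is due to Monin and Patey~\cite{MP-pigeons}: if $C \nTred \emptyset'$, then every $c : \omega \to 2$ has an infinite homogeneous set $H$ with $C \nTred H'$.

The strongest extension of the theorem on $\RCOH$ that one might hope for in this setting is $\RT^2_k \ocred \RT^1_k$. We show that this reduction works for all solutions that are not high, and that this exception is exactly the right one.

\begin{theorem}\label{T:main}
Let $k \geq 2$, $N \geq 1$, and $C \subseteq \omega$. The following are equivalent.
\begin{enumerate}
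\item For every computable $f : [\omega]^2 \to k$ there is a $c : \omega \to N$ such that every infinite homogeneous set $H$ for $c$ either computes an infinite homogeneous set for $f$ or satisfies $C \Tred H'$.
\item Either $C \Tred \emptyset'$, or else $N \geq k$ and $C \Tred \emptyset''$.
\end{enumerate}
\end{theorem}

The case $N = k = 2$ and $C = \emptyset''$, relativized, already gives $\COH \ocred \RT^1_2$. On the other hand, the theorem shows that $\RT^2_2$ is not omnisciently computably reducible to the pigeonhole principle with any number of colors. In fact, two much weaker principles are not.

\begin{theorem}\label{T:negative}
There are a computable instance of $\TS^2$ and a computable instance of $\ADS$, each with the following property. For every $N$, every $c : \omega \to N$, and every $C \nTred \emptyset''$, there is an infinite homogeneous set $H$ for $c$ such that $H$ computes no solution to the instance and $C \nTred H'$.
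\end{theorem}

In Section~\ref{S:coding}, we prove the positive half of Theorem~\ref{T:main}. Section~\ref{S:tools} develops tools for the negative half, and Section~\ref{S:instances} uses them to build the two instances of Theorem~\ref{T:negative}. In Section~\ref{S:jump}, we construct the homogeneous sets and finish both proofs. Section~\ref{S:questions} contains some questions.

\section{Strengthening $\RCOH$}\label{S:coding}

In~\cite{CDHP}, a number $x$ is colored according to the limiting behavior of the $x$th set of the given instance. A homogeneous set then carries information only about the sets indexed by its own elements. We instead use the instance to color long intervals, one for each c.e.\ set. On each interval, a greedy search through the homogeneous set either builds a solution or reveals where the interval ends.

\begin{theorem}\label{T:coding}
Let $f : [\omega]^2 \to k$ be $Z$-computable. There is a $Z''$-computable $c : \omega \to k$ such that, whenever $H$ is an infinite homogeneous set for $c$ with color $i$, either $Z \oplus H$ computes an infinite homogeneous set for $f$ with color $i$, or $Z'' \Tred (Z \oplus H)'$.
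\end{theorem}

\begin{proof}
Write $V_e$ for the $e$th $Z$-c.e.\ set, and $n_e(x)$ for the number of elements enumerated into $V_e$ by stage $x$. The set $\mathrm{Fin} = \{e : V_e \text{ is finite}\}$ is Turing equivalent to $Z''$.

\head{Construction.} For $e \in \mathrm{Fin}$, let $s_e$ be the least $x$ with $n_e(x) = |V_e|$. For $e \notin \mathrm{Fin}$, let $s_e = 0$. Put $t_0 = 0$ and $t_{e+1} = \max\{t_e + 1, s_e\}$. For $t_e \leq x < t_{e+1}$, define
\[
c(x) = \begin{cases} f(n_e(x),|V_e|) & \text{if } x < s_e,\\ 0 & \text{otherwise.} \end{cases}
\]
This makes sense because $x < s_e$ implies $n_e(x) < |V_e| < \infty$. Clearly $c \Tred Z''$.

\head{Verification.} Let $H$ be infinite and homogeneous for $c$ with color $i$. Given $e$ and $t$, define a sequence $a_0 < a_1 < \cdots$ computably in $Z \oplus H$, as follows. At step $j$, search for the least $x \geq t$ in $H$ such that
\[
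(\forall l < j)\,[\,a_l < n_e(x) \wedge f(a_l,n_e(x)) = i\,],
\]
and let $a_j = n_e(x)$. Step $0$ always succeeds. If the sequence is infinite for some $e$ and $t$, then it lists a homogeneous set for $f$ with color $i$, and we are done. So assume all these sequences are finite. Then $(Z \oplus H)'$ computes the last term $a(e,t)$, uniformly in $e$ and $t$.

We claim that $e \in \mathrm{Fin}$ if and only if $|V_e| \leq a(e,t_e)$. For the nontrivial direction, suppose that $e \in \mathrm{Fin}$ and $a(e,t_e) < |V_e|$. Each term $a_l$ of the sequence for $e$ and $t_e$ is $n_e(x_l)$ for some $x_l \in H$ with $t_e \leq x_l < s_e \leq t_{e+1}$. Hence $f(a_l,|V_e|) = c(x_l) = i$. Every sufficiently large $x \in H$ has $n_e(x) = |V_e|$, so the search for a further term succeeds, a contradiction.

Given $t_e$, the oracle $(Z \oplus H)'$ can therefore decide whether $e \in \mathrm{Fin}$, and then find $s_e$ and $t_{e+1}$. By recursion on $e$, it computes $\mathrm{Fin}$.
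\end{proof}

\begin{corollary}\label{C:coh}
$\COH \ocred \RT^1_2$.
\end{corollary}

\begin{proof}
Given $\vec{R} = \langle R_0,R_1,\ldots \rangle$, let $\rho_x = R_0(x) \cdots R_x(x)0^\omega$. As in the usual derivation of $\COH$ from $\RT^2_2$, let $f(x,y) = 0$ if $\rho_x \leq \rho_y$ lexicographically, and $f(x,y) = 1$ otherwise. Along an infinite homogeneous set for $f$ the $\rho_x$ are monotone, hence convergent, so the set is cohesive. By Jockusch and Stephan~\cite[Theorem 2.1]{JS}, if $(\vec{R} \oplus H)'$ has PA degree over $\vec{R}'$, then $\vec{R} \oplus H$ computes an infinite cohesive set. This holds in particular if $\vec{R}'' \Tred (\vec{R} \oplus H)'$. So both alternatives of Theorem~\ref{T:coding}, with $Z = \vec{R}$, yield a solution.
\end{proof}

The reduction uses infinitely many functionals, as it must by~\cite{DP}. Also, the bound $c \Tred Z''$ cannot be lowered to $c \Tred Z'$, since $\COH$ would then follow from $\SRT^2_2$ in $\omega$-models, contrary to~\cite{MP-SRT}.

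\section{Mathias conditions and ultrafilters}\label{S:tools}

We use Mathias forcing with low reservoirs, in the manner of~\cite{CJS} and~\cite{DJ}. Fix a low set $M = \bigoplus_a M_a$ such that $\M = \{M_a : a \in \omega\}$ is a Scott set (see~\cite{JSoare} and~\cite[Lemma VIII.2.9]{Simpson}). Members of $\M$ are given by their indices. Note that $\emptyset'$ decides $\Sigma^{0,M}_1$ statements.

A computation with a finite oracle $F$ may only query numbers up to $\max F$. For finite $F$ and any $Y$, let
\[
W_e[F,Y] = \bigcup \{ W_e^{F \cup \tau} : \tau \subseteq Y \text{ finite and } F < \tau \},
\]
where $F < \tau$ means that each element of $F$ is below each element of $\tau$. We allow $\tau = \emptyset$.

A \emph{condition} is a pair $(F,X)$ with $F$ finite and $X \in \M$ infinite. We tacitly discard from $X$ all numbers up to $\max F$. The \emph{extensions} of $(F,X)$ are the conditions $(F \cup \tau,Y)$ with $\tau \subseteq X$ and $Y \subseteq X$. For these, $W_e[F \cup \tau,Y] \subseteq W_e[F,X]$. A set $G$ \emph{satisfies} $(F,X)$ if $F \subseteq G \subseteq F \cup X$.

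\begin{definition}
Let $f$ be a coloring of pairs.
\begin{enumerate}
\item A condition $(F,Y)$ \emph{defeats} $(e,t)$ if either $W_e[F,Y]$ is finite, or there is an $x \in W_e^F$ such that $f(x,y) = t$ for almost all $y \in W_e[F,Y]$.
\item The coloring $f$ is \emph{resilient} if the following holds. Let $X \in \M$ be infinite, let $B_0,\ldots,B_{N-1}$ be arbitrary sets covering $\omega$, and for each $i < N$ let a finite set $F_i$, an index $e_i$, and a color $t_i$ be given. Then for some $i$ there are a finite $\tau \subseteq B_i \cap X$ with $F_i < \tau$ and an infinite $Y \subseteq X$ in $\M$ such that $(F_i \cup \tau,Y)$ defeats $(e_i,t_i)$.
\end{enumerate}
\end{definition}

\noindent If an infinite set $G$ satisfies a condition defeating $(e,t)$, then $W_e^G$ is finite or contains a pair of color $t$.

From now on, $R_0,R_1,\ldots$ is a standard listing of the primitive recursive sets. Let $\kappa_n(x)$ be the string $R_0(x) \cdots R_{n-1}(x)$, let $R^\sigma = \{x : \kappa_{|\sigma|}(x) = \sigma\}$, and let
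\[
\mathcal{C} = \{P \in 2^\omega : R^\sigma \text{ is infinite for all } \sigma \prec P\}.
\]
By an \emph{ultrafilter} we mean a nonprincipal ultrafilter $\U$ on the Boolean algebra $\M$, identified with $\{a : M_a \in \U\}$. The ultrafilters form a $\Pip$ class, and every infinite member of $\M$ belongs to one.

\begin{lemma}\label{L:avoid}
Let $\K$ be a nonempty $\Pip$ class of tuples $(\U,P_0,\ldots,P_{n-1})$ with all $P_i \in \mathcal{C}$, and let $\mathcal{E} \subseteq 2^\omega$ be finite. Then $\K$ has a member with no $P_i$ in $\mathcal{E}$.
\end{lemma}

\begin{proof}
No $P \in \mathcal{C}$ is $\emptyset'$-computable (cf.~\cite{JS}). Indeed, take a primitive recursive $g$ with $\lim_s g(e,s) = \Phi_e^{\emptyset'}(e)$ whenever the right side is $0$ or $1$, and compute $n(e)$ with $R_{n(e)} = \{s : g(e,s) = 1\}$. Then $e \mapsto 1 - P(n(e))$ is diagonally noncomputable relative to $\emptyset'$.

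By compactness, the projection of $\K$ to the coordinate $P_0$ is a $\Pip$ class. It has no $\emptyset'$-computable member, so it is infinite. Thus there is a string $\sigma$ with no extension in $\mathcal{E}$ such that the subclass of $\K$ given by $\sigma \prec P_0$ is nonempty. Pass to this subclass and repeat with each remaining coordinate.
\end{proof}

\begin{definition}
An ultrafilter $\U$ \emph{sees} $(e,F,\sigma)$ if $W_e[F,Y] \cap R^\sigma$ is infinite for all $Y \in \U$. Let $\Lim(e,F,\U)$ be the set of all $P \in 2^\omega$ such that $\U$ sees $(e,F,\sigma)$ for every $\sigma \prec P$.
\end{definition}

\noindent This is a closed subset of $\mathcal{C}$, and $P \in \Lim(e,F,\U)$ is a $\Pip$ property of $(\U,P)$.

\begin{lemma}\label{L:lim}
An ultrafilter $\U$ sees $(e,F,\sigma)$ if and only if $\sigma$ has an extension in $\Lim(e,F,\U)$. For each $n$, there is a $Y \in \U$ such that $\kappa_n(y)$ has an extension in $\Lim(e,F,\U)$ for almost all $y \in W_e[F,Y]$.
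\end{lemma}

\begin{proof}
If $\U$ sees neither $(e,F,\sigma 0)$ nor $(e,F,\sigma 1)$, then the intersection of the two witnesses shows that it does not see $(e,F,\sigma)$. So the strings that are seen form a tree without dead ends. For the second statement, intersect the witnesses for the strings of length $n$ that are not seen.
\end{proof}

Let $e_i$ and finite sets $E_i$ be given for $i < N$. Say that an interval $I$ is \emph{full} for $(Y,\sigma_0,\ldots,\sigma_{N-1})$ if for every partition $Z_0,\ldots,Z_{N-1}$ of $Y \cap I$ there is an $i$ with
\[
W_{e_i}[E_i,Z_i] \cap R^{\sigma_i} \cap I \neq \emptyset.
\]
For finite $I$ and $Y \in \M$, this is a $\Sigma^{0,M}_1$ property, and it is preserved by enlarging $I$.

\begin{lemma}\label{L:full}
For each $Y \in \M$ and each $b$, either some $[b,u)$ is full for $(Y,\vec{\sigma})$, or there is a partition of $Y \cap [b,\infty)$ into sets $Z_0,\ldots,Z_{N-1} \in \M$ such that $W_{e_i}[E_i,Z_i] \cap R^{\sigma_i} \subseteq [0,b)$ for all $i$.
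\end{lemma}

\begin{proof}
The partitions with the latter property form a $\Pi^{0,Y}_1$ class. If it is nonempty, it has a member in $\M$. If it is empty, compactness gives $u$.
\end{proof}

All our colorings will be built from the following device.

\begin{lemma}\label{L:slow}
Let $d$ be a $\emptyset'$-computable function. There are a computable $\ell : [\omega]^2 \to \omega$ and intervals $I_m = [b_m,b_{m+1})$, with $0 = b_0 < b_1 < \cdots$, such that:
\begin{enumerate}
\item $b_{m+1} > d(b_m)$ for all $m$;
\item $\lim_y \ell(x,y) = m$ for all $x \in I_m$;
\item $\ell(x,z) = \min\{\ell(x,y),\ell(y,z)\}$ for all $x < y < z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d_s$ be a computable approximation to $d$. We use movable markers, with marker $0$ fixed at $0$. At stage $s \geq 1$, suppose markers $0,\ldots,r$ are at positions $p_0 < \cdots < p_r$. Let $\mu(s)$ be the least $m \leq r$ such that $m = r$ or $p_{m+1} \leq d_s(p_m)$. Put marker $\mu(s)+1$ at $s$ and remove all later markers.

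Once marker $m$ has settled at $b_m$ and $d_s(b_m)$ has converged, marker $m+1$ moves only while it is unplaced or its position is at most $d(b_m)$. So it settles at some $b_{m+1} > d(b_m)$, which is the last $s$ with $\mu(s) \leq m$. Now let $\ell(x,y) = \min\{\mu(s) : x < s \leq y\}$.
\end{proof}

Unless otherwise stated, we apply this lemma with $d(b) = \max(\{0\} \cup \{\Phi_a^M(b){\downarrow} : a \leq b\})$, which dominates all $M$-computable functions.

\begin{lemma}\label{L:long}
If $Y \in \U$ and $\U$ sees $(e_i,E_i,\sigma_i)$ for all $i < N$, then almost every $I_m$ is full for $(Y,\vec{\sigma})$.
\end{lemma}

\begin{proof}
The second alternative of Lemma~\ref{L:full} never holds, since one of the $Z_i$ would be in $\U$. So there is an $M$-computable function $u$ with $[b,u(b))$ full for all $b$, and $d$ dominates $u$.
\end{proof}

\section{Thin sets and monotone sequences}\label{S:instances}

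In this section, we build two resilient colorings. A familiar way to defeat a functional is to lock the color $f(x,y)$, for one of its outputs $x$ and all large $y$, as in Cohen forcing with locks (see~\cite[Section 3]{CDHP}). This alone cannot work here, because the sets $B_i$ may record the locks. But for the record to be of use, the outputs of different sides $i$ must accumulate at the same points of $\mathcal{C}$. We therefore first spread the sides over as many points as possible. A side with a point to itself is defeated by a lock. The later outputs of the other sides can be steered by the choice of reservoir.

We use the following terminology in both proofs. Suppose that $X$ and $B_i,F_i,e_i,t_i$, for $i < N$, witness that a coloring is not resilient. A \emph{stem for $i$} is a set $F_i \cup \tau$ with $\tau \subseteq B_i \cap X$ finite and $F_i < \tau$. Thus:
\begin{equation}\tag{$*$}
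\text{no condition $(E,Y)$ with $E$ a stem for $i$ and $Y \subseteq X$ defeats $(e_i,t_i)$.}
\end{equation}
By $(*)$ and Lemma~\ref{L:lim}, $\Lim(e_i,E,\U) \neq \emptyset$ whenever $E$ is a stem for $i$ and $X \in \U$.

Suppose also that each $E_i$ is a stem for $i$, that $Y \subseteq X$, and that $I$ is full for $(Y,\vec{\sigma})$. Choosing a partition with $Z_i \subseteq B_i$, we obtain an $i$, a stem $E = E_i \cup \tau$ for $i$ with $\tau \subseteq Y$, and an $x \in W_{e_i}^E \cap R^{\sigma_i} \cap I$. We say that $I$ \emph{supplies} $(i,E,x)$.

\begin{proposition}\label{P:thin}
There is a computable resilient $f : [\omega]^2 \to \omega$.
\end{proposition}

\begin{proof}
Let $g_0,g_1,\ldots$ be an effective list of the binary primitive recursive functions in which each appears infinitely often, and let
\[
f(x,y) = g_{\ell(x,y)}(x,y).
\]
Suppose $f$ is not resilient, and fix witnesses as above.

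\head{Spreading the sides.} Choose stems $E_i$ for each $i$, an ultrafilter $\U_0$ containing $X$, and points $Q_i \in \Lim(e_i,E_i,\U_0)$, so that the number of distinct $Q_i$ is as large as possible. Choose $n_0$ so that distinct $Q_i$ differ below $n_0$, and let $\sigma_i = Q_i \uh n_0$. Call $i$ \emph{lonely} if $\sigma_j \neq \sigma_i$ for all $j \neq i$.

Let $\K$ be the nonempty $\Pip$ class of all $(\U,P_0,\ldots,P_{N-1})$ such that $X \in \U$ and $\sigma_i \prec P_i \in \Lim(e_i,E_i,\U)$ for all $i$. By maximality, each member of $\K$ has $P_i = P_j$ if and only if $\sigma_i = \sigma_j$.

By repeated use of Lemma~\ref{L:avoid}, choose $(\U^l,P^l_0,\ldots,P^l_{N-1}) \in \K$ for $l < N$ so that no point occurs in two of these tuples. For large enough $n$, the primitive recursive sets
\[
S_l = \bigcup_{j < N} R^{P^l_j \uh n}
\]
are pairwise disjoint. Define a primitive recursive function $g$ as follows. If $x \in R^{\sigma_i}$ for some lonely $i$, let $g(x,y) = t_i$. For all other $x$, let $g(x,y) = t_l$ if $y \in S_l$, and $g(x,y) = 0$ if $y$ is in no $S_l$.

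By Lemma~\ref{L:long}, there is an $m$ such that $g_m = g$ and $I_m$ is full for $(X,\vec{\sigma})$. Let $I_m$ supply $(i,E,x)$. Then $f(x,y) = g(x,y)$ for almost all $y$.

\head{Case 1:} \textit{$i$ is lonely.} Then $f(x,y) = t_i$ for almost all $y$, so $(E,X)$ defeats $(e_i,t_i)$, contrary to $(*)$.

\head{Case 2:} \textit{$i$ is not lonely.} Then $f(x,y) = t_i$ for almost all $y \in S_i$. The points $P^i_j$ with $j \neq i$ already take the maximum number of values. So every $P \in \Lim(e_i,E,\U^i)$ is among them, since otherwise replacing $E_i$ by $E$ and $P^i_i$ by $P$ would contradict maximality. By Lemma~\ref{L:lim}, there is a $Y \subseteq X$ in $\U^i$ with $W_{e_i}[E,Y] \subseteq^* S_i$. Then $(E,Y)$ defeats $(e_i,t_i)$, again contrary to $(*)$.
\end{proof}

For a linear order $L$ on $\omega$ and $x < y$, let $f_L(x,y) = +1$ if $x <_L y$, and $f_L(x,y) = -1$ otherwise. Transitivity prevents us from locking colors outright. Instead, in the spirit of Tennenbaum's order with no computable monotone sequence (see~\cite{HS}), we push each element to one end of a small interval. We then need a search to locate the interval in which the outputs of a given side must end.

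\begin{proposition}\label{P:order}
There is a computable linear order $L$ such that $f_L$ is resilient.
\end{proposition}

\begin{proof}
On $2^n$ and on $2^\omega$, let $\leq_{+1}$ be the lexicographic order and $\leq_{-1}$ its reverse.

\head{The search.} A \emph{frame} consists of a set $X_1 \in \M$, numbers $n$ and $N$, and for each $i < N$ an index $e_i$, a finite set $E_i$, a sign $\eps_i$, and a string $\eta_i \in 2^n$. Given a frame and numbers $m \geq n$ and $b$, we use $\emptyset'$ to build a tree. Its nodes are tuples $(Y,\vec{\zeta})$ with $Y \in \M$ and $\eta_i \preceq \zeta_i \in 2^m$. At the root, $Y = X_1$ and $\zeta_i$ is the $\leq_{\eps_i}$-greatest extension of $\eta_i$.

At a node $(Y,\vec{\zeta})$, ask whether some $[b,u)$ is full for it. If so, \emph{close} the node and record such a $u$. If not, search for a partition $Z_0,\ldots,Z_{N-1}$ as in Lemma~\ref{L:full}. For each $i$ such that $\zeta_i$ is not the $\leq_{\eps_i}$-least extension of $\eta_i$, create a child by replacing $Y$ with $Z_i$, and $\zeta_i$ with its immediate $\leq_{\eps_i}$-predecessor.

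The tree is finite. So there is a $\emptyset'$-computable $d$ such that $d(b)$ bounds all numbers recorded for $b$, for frames with code at most $b$, and for $m \leq b$. In this proof, $\ell$ and the $I_m$ are given by Lemma~\ref{L:slow} for this $d$.

\head{Construction.} Fix a computable sequence of maps $\delta_m : 2^m \to \{\pm 1\}$ such that for each $n$ and each $\delta : 2^n \to \{\pm 1\}$, there are infinitely many $m$ with $\delta_m(\sigma) = \delta(\sigma \uh n)$ for all $\sigma \in 2^m$. Given $x < y$, let $m = \ell(x,y)$. If $\kappa_m(x) \neq \kappa_m(y)$, order $x$ and $y$ as these strings are ordered lexicographically. Otherwise, let $f_L(x,y) = -\delta_m(\kappa_m(x))$.

To see that $L$ is transitive, let $x < y < z$ and $m = \ell(x,z)$. Both $\ell(x,y)$ and $\ell(y,z)$ are at least $m$, so any two of the three numbers with different values of $\kappa_m$ are ordered by those values. Hence a cycle is possible only if $\kappa_m$ is the same on all three. In that case, since $\ell(x,y) = m$ or $\ell(y,z) = m$, we have $f_L(x,z) = f_L(x,y)$ or $f_L(x,z) = f_L(y,z)$. Either equality rules out a cycle.

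The definition gives the following for $x \in I_m$, each sign $\eps$, and almost all $y$:
\begin{enumerate}
\item[(a)] if $\kappa_m(y) <_\eps \kappa_m(x)$, then $f_L(x,y) = -\eps$;
\item[(b)] if $\kappa_m(y) \leq_\eps \kappa_m(x)$ and $\delta_m(\kappa_m(x)) = \eps$, then $f_L(x,y) = -\eps$.
\end{enumerate}

\head{Spreading the sides.} Suppose $f_L$ is not resilient, fix witnesses as above, and let $\eps_i = -t_i$. For a stem $E$ for $i$ and an ultrafilter $\U$ containing $X$, let $\beta_i(E,\U)$ be the $\leq_{\eps_i}$-greatest element of $\Lim(e_i,E,\U)$. Say $Y$ \emph{bounds $(i,E)$ by $\sigma$} if $\kappa_{|\sigma|}(y) \leq_{\eps_i} \sigma$ for almost all $y \in W_{e_i}[E,Y]$. If some $Y \in \U$ does so, then $\beta_i(E,\U) \uh |\sigma| \leq_{\eps_i} \sigma$. Conversely, by Lemma~\ref{L:lim}, for each $n$ some $Y \subseteq X$ in $\U$ bounds $(i,E)$ by $\beta_i(E,\U) \uh n$.

Choose stems $E_i$ and an ultrafilter $\U_0$ containing $X$ so that the number of distinct $\beta_i(E_i,\U_0)$ is as large as possible. Write $\beta_i(\U)$ for $\beta_i(E_i,\U)$. Choose $n_0$ so that distinct $\beta_i(\U_0)$ differ below $n_0$, and let $\sigma_i = \beta_i(\U_0) \uh n_0$. Choose $X_0 \subseteq X$ in $\U_0$ bounding each $(i,E_i)$ by $\sigma_i$.

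Let $\K$ be the $\Pip$ class of ultrafilters that contain $X_0$ and see every $(e_i,E_i,\sigma_i)$. For $\U \in \K$ we have $\sigma_i \prec \beta_i(\U)$. So by maximality, $\beta_i(\U) = \beta_j(\U)$ if and only if $\sigma_i = \sigma_j$.

Call $i$ \emph{tied} if there is a $j$ with $\sigma_j = \sigma_i$ and $\eps_j = -\eps_i$. For such $i$ and $j$, and $\U \in \K$, the point $\beta_i(\U)$ is the unique element of $\Lim(e_i,E_i,\U) \cap \Lim(e_j,E_j,\U)$. Therefore
\[
\{ (\U, \langle \beta_i(\U) : i \text{ tied} \rangle) : \U \in \K \}
\]
is a $\Pip$ class. By compactness, for each tied $i$ there is a $\U^i \in \K$ at which $\beta_i$ takes its $\leq_{\eps_i}$-least value on $\K$. By Lemma~\ref{L:avoid}, there is a $\U^* \in \K$ with $\beta_i(\U^i) <_{\eps_i} \beta_i(\U^*)$ for all tied $i$.

Choose $n \geq n_0$ so that these inequalities are witnessed below $n$, and let $\eta_i = \beta_i(\U^*) \uh n$ for all $i < N$. Choose $X_1 \subseteq X_0$ in $\U^*$ bounding each $(i,E_i)$ by $\eta_i$. These data form a frame.

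\head{Verification.} Sides that are not tied and have the same $\sigma_i$ have the same sign. So we can choose $m \geq n$, larger than the code of the frame, such that $\delta_m(\sigma) = \eps_i$ whenever $i$ is not tied and $\sigma_i \preceq \sigma$. Consider the tree built for the frame, $m$, and $b_m$.

Call a node $(Y,\vec{\zeta})$ \emph{good} if $Y \in \U^*$ and $Y$ bounds each $(i,E_i)$ by $\zeta_i$. The root is good. Suppose a good node is not closed. Then some $Z_i$ from its partition is in $\U^*$, and $W_{e_i}[E_i,Z_i] \cap R^{\zeta_i}$ is finite. Hence $\beta_i(\U^*) \uh m <_{\eps_i} \zeta_i$. Both strings extend $\eta_i$, so the child for $i$ exists, and it is good.

Thus some good node $(Y,\vec{\zeta})$ is closed. Since $m \leq b_m$ and $d(b_m) < b_{m+1}$, the interval $I_m$ is full for $(Y,\vec{\zeta})$. Let it supply $(i,E,x)$, so that $\kappa_m(x) = \zeta_i$.

\head{Case 1:} \textit{$i$ is not tied.} Then $\delta_m(\zeta_i) = \eps_i$, and $Y$ bounds $(i,E)$ by $\zeta_i$. By (b), $(E,Y)$ defeats $(e_i,t_i)$, contrary to $(*)$.

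\head{Case 2:} \textit{$i$ is tied.} Let $\gamma = \beta_i(E,\U^i)$. Some $Y' \subseteq X$ in $\U^i$ bounds $(i,E)$ by $\gamma \uh m$. If $\gamma \uh m <_{\eps_i} \zeta_i$, then $(E,Y')$ defeats $(e_i,t_i)$ by (a). So $\gamma \uh m \geq_{\eps_i} \zeta_i$. As $\zeta_i$ extends $\eta_i$, it follows that $\gamma >_{\eps_i} \beta_i(\U^i)$.

On the other hand, $E \setminus E_i \subseteq X_0$, so $X_0 \in \U^i$ bounds $(i,E)$ by $\sigma_i$. Hence $\sigma_i \prec \gamma$, and so $\gamma$ differs from every $\beta_j(\U^i)$. Since $i$ is tied, the points $\beta_j(\U^i)$ with $j \neq i$ already take the maximum number of values. Replacing $E_i$ by $E$ and $\U_0$ by $\U^i$ therefore contradicts maximality.
\end{proof}

\section{Controlling the jump}\label{S:jump}

It remains to build homogeneous sets that defeat all functionals while their jumps avoid a given cone. Monin and Patey~\cite{MP-pigeons} avoid cones above non-$\Delta^0_2$ sets by means of partition regular classes and a second layer of reservoirs. We borrow both ideas. Their sets can be made non-high, however, and by Theorem~\ref{T:coding} the sets needed for Theorem~\ref{T:negative} in general cannot. So we use a notion of largeness defined directly from the requirements.

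Fix $Q \geq_{\mathrm{T}} \emptyset'$ and $C \nTred Q$. Fix a family $\R \subseteq \M$ of infinite sets that contains $\omega$, is closed under removing finite sets, and has a $Q$-computable index set. In this section, all conditions have their reservoirs in $\R$. A \emph{task} is a $Q$-c.e.\ set of conditions that is closed under extension.

A task $T$ is \emph{reachable from $(F,X)$ through $Z$} if $T$ contains an extension $(F \cup \tau,Y)$ of $(F,X)$ with $\tau \subseteq Z$. This is a $\Sigma^0_1$ property of $Z$ relative to $Q$.

A condition $(F,X)$ \emph{decides $e$ positively} if $\Phi_e^F(e){\downarrow}$, and \emph{negatively} if $\Phi_e^{F \cup \tau}(e){\uparrow}$ for all finite $\tau \subseteq X$.

\begin{definition}
Let $\T$ be a family of tasks.
\begin{enumerate}
\item $\T$ is \emph{decisive} if for each $e$ it contains a task all of whose members decide $e$.
\item A set $Z$ is \emph{$\T$-rich in $X \in \R$} if for every $Y \subseteq X$ in $\R$, every finite cover $Z \subseteq B_0 \cup \cdots \cup B_{n-1}$, all finite sets $F_i$, and all $T_i \in \T$, there is an $i < n$ such that $T_i$ is reachable from $(F_i,Y)$ through $B_i$.
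\end{enumerate}
\end{definition}

\noindent Richness in $X$ implies richness in every subset of $X$ belonging to $\R$.

\begin{lemma}\label{L:rich}
If $Z$ is $\T$-rich in $X$ and is partitioned into finitely many parts, then one of the parts is $\T$-rich in some $Y \subseteq X$ in $\R$.
\end{lemma}

\begin{proof}
It suffices to treat two parts. Suppose the first is not rich in $X$, as witnessed by $Y_0 \subseteq X$ and a list of triples $(B_i,F_i,T_i)$. Suppose the second is not rich in $Y_0$, as witnessed by $Y_1 \subseteq Y_0$ and another list. Then $Y_1$ and the two lists together show that $Z$ is not rich in $X$.
\end{proof}

We will use the cone avoidance basis theorem of Jockusch and Soare~\cite{JSoare}: if $C \nTred A$, then every nonempty $\Pi^{0,A}_1$ subclass of $N^\omega$ has a member $P$ with $C \nTred A \oplus P$.

\begin{proposition}\label{P:jump}
Let $\T_0,\ldots,\T_{q-1}$ be countable decisive families such that $\omega$ is $\T_j$-rich in $\omega$ for each $j$. Let $N,r \geq 1$ with $(r-1)N < q$. For every $c : \omega \to N$, there are a set $J \subseteq q$ of size $r$ and an infinite homogeneous set $H$ for $c$ such that $C \nTred H'$ and $H$ satisfies a condition in each task of $\bigcup_{j \in J} \T_j$.
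\end{proposition}

\begin{proof}
List the $\{0,1\}$-valued Turing functionals as $\Psi_0,\Psi_1,\ldots$. A condition \emph{forces} $\eta \in 2^{<\omega}$ if it decides each $e < |\eta|$, positively just when $\eta(e) = 1$. Let $T(p,n,v)$ be the set of conditions forcing some $\eta$ with $\Psi_p^\eta(n){\downarrow} = v$. This is a task, uniformly in $p$, $n$, and $v$. Say $p$ \emph{splits from $(F,X)$ through $Z$} if, for some $n$, both $T(p,n,0)$ and $T(p,n,1)$ are reachable from $(F,X)$ through $Z$.

\head{States.} A \emph{side} is a pair $s = (i,J)$ with $i < N$ and $J \subseteq q$ of size $r$. A \emph{state} consists of a finite set $F_s \subseteq c^{-1}(i)$ for each side $s = (i,J)$, a reservoir $X \in \R$ above all the $F_s$, and sets $Z_0,\ldots,Z_{q-1}$ such that:
\begin{itemize}
\item $Z_j$ is $\T_j$-rich in $X$ for each $j$;
\item $C \nTred Q \oplus Z_0 \oplus \cdots \oplus Z_{q-1}$.
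\end{itemize}
Write $Z_J = \bigcup_{j \in J} Z_j$. To \emph{extend} a state, we may add elements of $X \cap Z_J$ to $F_{(i,J)}$, and shrink $X$ and the $Z_j$. The initial state has all $F_s = \emptyset$ and $X = Z_j = \omega$.

\head{Requirements.} The requirements for $s = (i,J)$ are the tasks in $\bigcup_{j \in J} \T_j$ and the numbers $p$. A state \emph{meets} a task $T$ on $s$ if $(F_s,X) \in T$. It \emph{meets} $p$ on $s$ if either $(F_s,X) \in T(p,n,1-C(n))$ for some $n$, or $p$ does not split from $(F_s,X)$ through $Z_J$.

\head{Density.} Fix a state, and assign one requirement to each side. We show that some extension meets the assigned requirement on some side.

Given $\tilde{c} : \omega \to N$, say that $s = (i,J)$ is \emph{stuck for $\tilde{c}$} if, from $(F_s,X)$ and through $Z_J \cap \tilde{c}^{-1}(i)$, its assigned task is not reachable or its assigned number does not split. Suppose first that some side is not stuck for $c$. Then we extend $F_s$ and shrink $X$ so as to enter the assigned task, or the appropriate $T(p,n,1-C(n))$.

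Otherwise, the colorings for which all sides are stuck form a nonempty $\Pi^0_1$ class relative to $A = Q \oplus Z_0 \oplus \cdots \oplus Z_{q-1}$. Choose $\tilde{c}$ in this class with $C \nTred A \oplus \tilde{c}$. Applying Lemma~\ref{L:rich} once for each $j$, we find $Y \subseteq X$ in $\R$ and $\iota : q \to N$ such that each
\[
\tilde{Z}_j = Z_j \cap \tilde{c}^{-1}(\iota(j))
\]
is $\T_j$-rich in $Y$. Replace $X$ by $Y$ and each $Z_j$ by $\tilde{Z}_j$.

Since $(r-1)N < q$, there is a side $s = (i,J)$ with $\iota(j) = i$ for all $j \in J$. Thus $\tilde{Z}_J = Z_J \cap \tilde{c}^{-1}(i)$. By richness, applied to a cover with one piece, every task of $\bigcup_{j \in J} \T_j$ is reachable from $(F_s,Y)$ through $\tilde{Z}_J$. As $s$ is stuck for $\tilde{c}$, its assigned requirement must be a number $p$, and the new state meets $p$ on $s$.

\head{Verification.} Build a sequence of states, each extending the last, that treats all of the countably many assignments. On some side $s = (i,J)$, every requirement is met at some stage, since otherwise we could assign to each side a requirement never met on it. Let $H$ be the union of the sets $F_s$ along the sequence.

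Then $H \subseteq c^{-1}(i)$, and $H$ satisfies a condition in each required task. In particular, every $e$ is eventually decided on $s$. The statement that the oracle has an element above $b$ cannot be decided negatively, so $H$ is infinite.

Suppose that $\Psi_p^{H'} = C$, and consider a state meeting $p$ on $s$. Any string forced by a condition that $H$ satisfies is an initial segment of $H'$. So it must be that $p$ does not split from $(F_s,X)$ through $Z_J$. For each $n$, some later state forces on $s$ an initial segment of $H'$ long enough for the computation $\Psi_p^{H'}(n)$. Hence $T(p,n,v)$ is reachable from $(F_s,X)$ through $Z_J$ exactly when $v = C(n)$. This gives $C \Tred Q \oplus Z_J$, a contradiction.
\end{proof}

For a computable coloring $f$, let $D(e,t)$ be the set of conditions defeating $(e,t)$. Defeating is a $\Sigma^{0,M}_2$ property that is preserved under extension, so $D(e,t)$ is a task.

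For each $t$, the family $\{D(e,t) : e \in \omega\}$ is decisive. Indeed, given $e$, choose $e'$ so that $W_{e'}^G = \omega$ if $\Phi_e^G(e){\downarrow}$, and $W_{e'}^G = \emptyset$ otherwise. Then every condition defeating $(e',t)$ decides $e$.

\begin{proof}[Proof of Theorem~\ref{T:negative}]
Let $f$ be either of the colorings from Propositions~\ref{P:thin} and~\ref{P:order}. Let $Q = \emptyset''$, let $\R$ consist of all infinite members of $\M$, and let $\T_0$ consist of all the $D(e,t)$. Resilience says exactly that $\omega$ is $\T_0$-rich in $\omega$.

Apply Proposition~\ref{P:jump} with $q = r = 1$. We obtain an infinite homogeneous set $H$ for $c$ such that $C \nTred H'$ and every infinite $H$-c.e.\ set contains pairs of all colors. In the first case, no such set is thin. In the second, no such set is homogeneous for $f_L$, while every infinite ascending or descending sequence computes one that is.
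\end{proof}

To bound the number of colors, we adapt the counting argument by which Patey~\cite{Patey-weak} separated $\RT^2_{k+1}$ from $\RT^2_k$ under computable reducibility.

\begin{theorem}\label{T:colors}
For each $k \geq 2$, there is a computable $f : [\omega]^2 \to k$ with the following property. If $N < k$ and $C \nTred \emptyset'$, then every $c : \omega \to N$ has an infinite homogeneous set $H$ such that $C \nTred H'$ and $H$ computes no infinite homogeneous set for $f$.
\end{theorem}

\begin{proof}
Let $f(x,y) = \ell(x,y) \bmod k$, with $\ell$ as in Section~\ref{S:tools}. By the cone avoidance basis theorem, choose an ultrafilter $\U$ with $C \nTred \emptyset' \oplus \U$. Let $Q = \emptyset' \oplus \U$, let $\R = \U$, and let $\T_j = \{D(e,j) : e \in \omega\}$ for $j < k$.

To see that $\omega$ is $\T_j$-rich in $\omega$, fix $Y \in \U$, a finite cover of $\omega$ by sets $B_i$, finite sets $F_i$, and indices $e_i$. If some $W_{e_i}[F_i,Y']$ with $Y' \in \U$ is finite, then $(F_i,Y \cap Y') \in D(e_i,j)$. Otherwise, $\U$ sees each $(e_i,F_i,\sigma)$, where $\sigma$ is the empty string. By Lemma~\ref{L:long}, some $I_m$ with $m \equiv j \pmod{k}$ is then full for $(Y,\sigma,\ldots,\sigma)$. So there are an $i$, a finite $\tau \subseteq B_i \cap Y$ above $F_i$, and an $x \in I_m \cap W_{e_i}^{F_i \cup \tau}$. Since $\lim_y f(x,y) = j$, we have $(F_i \cup \tau,Y) \in D(e_i,j)$.

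Apply Proposition~\ref{P:jump} with $q = k$ and $r = 2$. For the resulting $H$, every infinite $H$-c.e.\ set contains pairs of two different colors.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $C \Tred \emptyset'$, then (1) is trivial. If $N \geq k$ and $C \Tred \emptyset''$, then (1) follows from Theorem~\ref{T:coding}.

Suppose (2) fails. If $C \nTred \emptyset''$, then Theorem~\ref{T:negative} refutes (1), since $f_L$ can be regarded as a $k$-coloring. Otherwise, $C \nTred \emptyset'$ and $N < k$, and Theorem~\ref{T:colors} refutes (1).
\end{proof}

\begin{corollary}
None of $\RT^2_2$, $\ADS$, and $\TS^2$ is omnisciently computably reducible to $\RT^1_N$ for any $N$, even if $N$ may depend on the instance.
\end{corollary}

\noindent By contrast, two successive applications of the pigeonhole principle solve any $f : [\omega]^2 \to k$. By Corollary~\ref{C:coh}, the first yields an infinite set $D$ on which $\lim_{y \in D} f(x,y)$ exists for all $x$. The second yields an infinite subset of $D$ on which this limit is constant, and such a set can be thinned $f$-computably to a homogeneous one.

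\section{Questions and further directions}\label{S:questions}

Theorem~\ref{T:coding} applies to every problem computably reducible to $\RT^2_k$, so for such problems the only obstacle to an omniscient reduction is what happens on high sets. We have shown that this obstacle is real for $\ADS$ and $\TS^2$. We were not able to settle the case of the Erd\H{o}s--Moser principle, which states that every tournament on $\omega$ has an infinite transitive subtournament.

\begin{question}
Is the Erd\H{o}s--Moser principle omnisciently computably reducible to $\RT^1_N$ for some $N$?
\end{question}

\noindent Both proofs in Section~\ref{S:instances} defeat a functional using a single new output. A transitive set that can be continued infinitely tolerates more, and it appears that two outputs would have to be controlled at once. The same difficulty arises for other forbidden configurations.

\begin{question}
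Is there a computable $f : [\omega]^2 \to 2$ such that every finite coloring of $\omega$ has an infinite homogeneous set $H$ for which every infinite $H$-computable set contains a copy of every finite $2$-colored ordered complete graph?
\end{question}

\begin{thebibliography}{99}

\bibitem{CDHP}
Peter~A. Cholak, Damir~D. Dzhafarov, Denis~R. Hirschfeldt, and Ludovic Patey.
Some results concerning the $\SRT^2_2$ vs.\ $\COH$ problem.
{\em Computability}, 9, 2020. arXiv:1901.10326.

\bibitem{CJS}
Peter~A. Cholak, Carl~G. Jockusch, and Theodore~A. Slaman.
On the strength of Ramsey's theorem for pairs.
{\em J. Symbolic Logic}, 66(1):1--55, 2001.

\bibitem{DJ}
Damir~D. Dzhafarov and Carl~G. Jockusch, Jr.
Ramsey's theorem and cone avoidance.
{\em J. Symbolic Logic}, 74(2):557--578, 2009.

\bibitem{DP}
Damir~D. Dzhafarov and Ludovic Patey.
$\COH$, $\SRT^2_2$, and multiple functionals.
{\em Computability}, 10, 2021. arXiv:1905.00321.

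\bibitem{Hirschfeldt}
Denis~R. Hirschfeldt.
{\em Slicing the Truth}.
World Scientific, 2014.

\bibitem{HS}
Denis~R. Hirschfeldt and Richard~A. Shore.
Combinatorial principles weaker than Ramsey's theorem for pairs.
{\em J. Symbolic Logic}, 72(1):171--206, 2007.

\bibitem{JSoare}
Carl~G. Jockusch, Jr. and Robert~I. Soare.
$\Pi^0_1$ classes and degrees of theories.
{\em Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem{JS}
Carl Jockusch and Frank Stephan.
A cohesive set which is not high.
{\em Math. Logic Quart.}, 39(4):515--530, 1993.

\bibitem{MP-omni}
Benoit Monin and Ludovic Patey.
$\Pi^0_1$-encodability and omniscient reductions.
{\em Notre Dame J. Form. Log.}, 60(1):1--12, 2019.

\bibitem{MP-pigeons}
Benoit Monin and Ludovic Patey.
Pigeons do not jump high.
{\em Adv. Math.}, 352, 2019. arXiv:1803.09771.

\bibitem{MP-SRT}
Benoit Monin and Ludovic Patey.
$\SRT^2_2$ does not imply $\RT^2_2$ in $\omega$-models.
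{\em Adv. Math.}, 389, 2021. arXiv:1905.08427.

\bibitem{Patey-open}
Ludovic Patey.
Open questions about Ramsey-type statements in reverse mathematics.
{\em Bull. Symb. Log.}, 22(2):151--169, 2016.

\bibitem{Patey-weak}
Ludovic Patey.
The weakness of being cohesive, thin or free in reverse mathematics.
{\em Israel J. Math.}, 216(2):905--955, 2016.

\bibitem{Simpson}
Stephen~G. Simpson.
{\em Subsystems of Second Order Arithmetic}.
Cambridge University Press, second edition, 2009.

\end{thebibliography}
\end{document}
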